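\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\triv}{\mathrm{triv}}

\begin{document}

\title[Symplectic Nilpotent Orbits]{Exterior Invariants of Symplectic Nilpotent Orbits and Normality of their Closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Wong on the regular functions on a symplectic nilpotent orbit $\mc{O}$. The first computes the multiplicities of the fundamental representations, and the second says that these multiplicities detect whether $\overline{\mc{O}}$ is normal. In place of unipotent representations we use a lemma of linear algebra, which allows us to average the two longest columns of $\mc{O}$, and one explicit vector in the exterior algebra. The proofs need no parity condition on the columns.
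\end{abstract}
\maketitle

\section{Introduction}
Let $V$ be a complex vector space of dimension $2n$ with a symplectic form $\langle\,,\rangle$, and let $G = Sp(V) = Sp(2n,\bb{C})$. For a \textbf{nilpotent orbit} $\mc{O} \subset \mf{g}$, the ring of regular functions $R(\mc{O})$ is a $G$-module with finite multiplicities. The orbit method relates this module to a unitary representation, and Wong \cite{W} used that relation to compute some of the multiplicities. Here we compute them directly.

An orbit is determined by the sizes of its Jordan blocks, which we call its \textbf{parts}. A partition of $2n$ arises in this way exactly when every odd part has even multiplicity. As in \cite{W}, square brackets list the parts and round brackets list the \textbf{columns}. We number the columns from the longest, so
$$\mc{O} = (c_1, c_2, \dots), \qquad c_j = \#\{\text{parts} \geq j\},$$
and every sum $c_{2i-1}+c_{2i}$ is even. The \textbf{fundamental representations} $\mu_1, \dots, \mu_n$, and $\mu_0 = \triv$, are defined by
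$$\wedge^i V \cong \mu_i \oplus \wedge^{i-2}V \qquad (0 \leq i \leq n),$$
where negative exterior powers are zero. The following is Theorem A of \cite{W}, stated there for orbits whose columns are all even.

\medskip
\noindent \textbf{Theorem A.} \textit{Let $\mc{O}$ be any nilpotent orbit for $G$. Delete pairs of equal columns $(\alpha_1,\alpha_1), \dots, (\alpha_x,\alpha_x)$ until the remaining nonzero columns $d_1 > \dots > d_m$ are distinct, and put $d_{m+1} = 0$. Let $GL(D)$ be the Levi subgroup}
$$GL(D) = \prod_{k=1}^{x} GL(\alpha_k) \times \prod_{k=1}^{\lceil m/2 \rceil} GL\Big(\frac{d_{2k-1}+d_{2k}}{2}\Big).$$
\textit{Then $[R(\mc{O}):\mu_i] = [\Ind_{GL(D)}^{G}(\triv):\mu_i]$ for $0 \leq i \leq n$.}
\medskip

Wong's proof starts from Barbasch's identification of $R(\mc{O})$ with a unipotent representation \cite{B}. It then uses the Barbasch--Vogan character formula, Lusztig's quotient, the structure of the functions on spherical orbits, and an induction formula that removes a pair of equal columns. Later, Barbasch and Wong \cite{BW} computed the corresponding multiplicities for all symplectic and orthogonal orbits and their closures, by means of the theta correspondence and intertwining operators.

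Of these tools we keep only the induction formula, and we include its proof (Proposition \ref{prop:ind}). The rest is replaced by Lemma \ref{lem:key}, which shows that when the columns are distinct, replacing $c_1$ and $c_2$ by their average does not change the fundamental multiplicities. Averaging creates a pair of equal columns, so the two operations together reduce every diagram to the empty one.

The second theorem is about the closure $\overline{\mc{O}}$. One has $R(\overline{\mc{O}}) \subset R(\mc{O})$, with equality exactly when $\overline{\mc{O}}$ is normal \cite[Section 8]{J}. The normal closures are classified as follows.

\begin{theorem}[Kraft--Procesi \cite{KP2}; see {\cite[Section 2.3]{BW}} for the column form] \label{thm:KP}
The closure $\overline{\mc{O}}$ is not normal if and only if $\mc{O}$ has two odd parts $r > s$ with no part strictly between them. Equivalently, $c_s > c_{s+1} = \dots = c_r > c_{r+1}$ for some odd $r > s$.
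\end{theorem}

Theorem B of \cite{W}, also stated there for even columns, refines this.

\medskip
\noindent \textbf{Theorem B.} \textit{Let $\mc{O}$ be any nilpotent orbit for $G$. Then $\overline{\mc{O}}$ is not normal if and only if $[R(\overline{\mc{O}}):\mu_i] < [R(\mc{O}):\mu_i]$ for some fundamental representation $\mu_i$.}
\medskip

Like Wong, we use Theorem \ref{thm:KP} to obtain the parts $r$ and $s$; unlike \cite{BW}, we do not reprove that theorem. Our argument is then independent of Theorem A. We write down an equivariant map $\mc{O} \to \wedge V$ and check that it does not extend to $\overline{\mc{O}}$.

\section{Stabilizers of Nilpotent Elements}
Fix $e \in \mc{O}$, with stabilizer $G_e$, and let $m_k$ be the multiplicity of the part $k$. We use the following textbook facts \cite[Sections 5.1 and 6.1]{CM}, \cite[Sections 1 and 3]{J}.

\begin{proposition} \label{prop:std} \mbox{}
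\begin{enumerate}
\item[(a)] $V$ is an orthogonal direct sum of $e$-stable subspaces, each of which is either one Jordan block of even size or two Jordan blocks of the same odd size.
\item[(b)] $G_e$ is the semidirect product of a unipotent group with $\prod_{k \text{ odd}} Sp(m_k) \times \prod_{k \text{ even}} O(m_k)$. For any decomposition as in (a), it is generated by its identity component and the maps equal to $-1$ on one summand and to $1$ on the others.
\item[(c)] $\dim G_e = \frac{1}{2}\big(\sum_j c_j^2 + \sum_{k \text{ odd}} m_k\big)$.
\end{enumerate}
\end{proposition}

Write $\phi^*$ for the adjoint of $\phi \in \operatorname{End}(V)$. For an orthogonal decomposition $V = B \oplus C$, we embed $\Hom(C,B)$ in $\mf{g}$ by $\phi \mapsto \phi - \phi^*$. Then, as a module for $Sp(B) \times Sp(C)$,
\begin{equation} \label{eq:split}
\mf{g} = \mf{sp}(B) \oplus \Hom(C,B) \oplus \mf{sp}(C).
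\end{equation}

For a closed subgroup $H \subset G$, put
$$p_H(q) = \sum_d \dim (\wedge^d V)^H \, q^d, \qquad p_{\mc{O}} = p_{G_e}.$$
All finite-dimensional $G$-modules are self-dual, so Frobenius reciprocity gives
\begin{equation} \label{eq:frob}
[\Ind_H^G(\triv):\mu_i] = \dim \mu_i^H = \text{the coefficient of } q^i \text{ in } (1-q^2)\,p_H(q).
\end{equation}
Since $R(\mc{O}) = \Ind_{G_e}^G(\triv)$, Theorem A will follow from the identity $p_{\mc{O}} = p_{GL(D)}$.

If $H_1 \subset Sp(B)$ and $H_2 \subset Sp(C)$, then $p_{H_1 \times H_2} = p_{H_1}p_{H_2}$, because $\wedge V = \wedge B \otimes \wedge C$. For $GL(\alpha) = GL(U)$ acting on $U \oplus U^*$, Schur's lemma gives
$$p_{GL(\alpha)} = 1 + q^2 + \dots + q^{2\alpha}.$$

\section{Induced Orbits}
In this section $\mc{O}$ has two equal columns $c_j = c_{j+1} = \alpha > 0$. Thus $j$ is not a part, and exactly $\alpha$ parts exceed $j$. Deleting the two columns subtracts $2$ from each of these parts, and leaves an orbit $\mc{O}'$ for $G' = Sp(2n-2\alpha,\bb{C})$.

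The results of this section are known. Birationality of such inductions is studied by Namikawa \cite{N}. The deformation argument goes back to Borho and Kraft \cite{BK} and McGovern \cite{M}, and a much more general theory is in \cite{LMM}. We include proofs in order to rely only on the following general theorem.

\begin{theorem}[Hinich \cite{H}, Panyushev \cite{P}] \label{thm:HP}
The normalization $\operatorname{Spec} R(\mc{O})$ of a nilpotent orbit closure in a complex semisimple Lie algebra has rational singularities. That is, if $Y$ is smooth and $Y \to \overline{\mc{O}}$ is proper and birational, then $R(Y) = R(\mc{O})$ and $H^i(Y,\mathscr{O}_Y) = 0$ for $i > 0$.
\end{theorem}

\begin{lemma} \label{lem:unique}
There is exactly one isotropic subspace $W \subset \ker e$ of dimension $\alpha$ such that the operator $\bar{e}$ induced on $W^{\perp}/W$ lies in $\overline{\mc{O}'}$. For this $W$ we have $\bar{e} \in \mc{O}'$.
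\end{lemma}

\begin{proof}
The space $W_0 = e^jV \cap \ker e$ is isotropic, and is spanned by the last vectors of the $\alpha$ Jordan blocks of size greater than $j$. Passing to $W_0^{\perp}/W_0 = (\ker e^j + eV)/W_0$ removes the first and last vector of each of these blocks. So $W_0$ gives $\bar{e} \in \mc{O}'$.

Let $W$ be any subspace as in the statement. Since $eV \subset W^{\perp}$, the image of $\bar{e}^{\,j-1}$ contains $(e^jV + W)/W$. Since $\bar{e} \in \overline{\mc{O}'}$, this gives
$$\dim e^jV - \dim(W \cap e^jV) \leq \operatorname{rank} \bar{e}^{\,j-1} \leq \sum_{i \geq j+2} c_i = \dim e^jV - \alpha.$$
Hence $W \subset e^jV$, and $W = W_0$.
\end{proof}

\begin{proposition} \label{prop:ind}
As $G$-modules, $R(\mc{O}) \cong \Ind_{GL(\alpha) \times G'}^G(\triv \boxtimes R(\mc{O}'))$. Consequently
\begin{equation} \label{eq:remove}
p_{\mc{O}} = p_{GL(\alpha)}\, p_{\mc{O}'}.
\end{equation}
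\end{proposition}

\begin{proof}
Write $V = U \oplus V' \oplus U^*$ with $U$ isotropic of dimension $\alpha$. Let $P = LN$ be the stabilizer of $U$, with $L = GL(U) \times G'$, and let $h \in \mf{l}$ act on the three summands by $1, 0, -1$. Let
$$Y' = G' \times_{P'} \mf{v}' \longrightarrow \overline{\mc{O}'}$$
be the Jacobson--Morozov resolution \cite{M}. Here $P' \subset G'$ is parabolic, $\mf{v}' \subset \mf{p}'$ is a $P'$-stable space of nilpotent elements, and the map is proper and an isomorphism over $\mc{O}'$. Put
$$Q = (GL(U) \times P')N, \qquad \mf{v} = \mf{v}' \oplus \mf{n}, \qquad Y_t = G \times_Q (th + \mf{v}) \quad (t = 0,1).$$

\noindent \textbf{Step 1: $Y_0$ resolves $\overline{\mc{O}}$.} The natural map $Y_0 \to \mf{g}$ is proper. We have $\mf{g}' \oplus \mf{n} = \{x \in \mf{g} \mid xU = 0\}$. So a point of $Y_0$ over $e$ consists of a subspace $W$ as in Lemma \ref{lem:unique} and a point of $Y'$ over $\bar{e}$, and there is exactly one such point. For $e' \in \mc{O}'$, Proposition \ref{prop:std}(c) gives $\dim G_e = \alpha^2 + \dim G'_{e'}$, whence
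$$\dim \mc{O} = \dim \mc{O}' + 2\dim \mf{n} = \dim Y_0.$$
Thus $Y_0$ maps birationally onto $\overline{\mc{O}}$. By Theorem \ref{thm:HP},
$$R(\mc{O}) = \bigoplus_d H^0(G/Q, S^d\mf{v}^*), \qquad H^1(G/Q, S^d\mf{v}^*) = 0 \ \text{ for all } d.$$

\noindent \textbf{Step 2: $R(Y_1) \cong R(\mc{O})$.} Let $F_d$ be the $Q$-module of polynomials of degree at most $d$ on the affine space $h + \mf{v}$. Then $F_d/F_{d-1} = S^d\mf{v}^*$, so $H^1(G/Q,F_d) = 0$ by induction on $d$. The filtration of $R(Y_1)$ by the spaces $H^0(G/Q,F_d)$ therefore has successive quotients $H^0(G/Q,S^d\mf{v}^*)$, and the claim follows from complete reducibility.

\smallskip
\noindent \textbf{Step 3: $Y_1 \cong G \times_L Y'$.} For $x \in \mf{v}'$, the operator $\ad(h+x)$ is invertible on each of the eigenspaces $\mf{n}_1, \mf{n}_2$ of $\ad h$ in $\mf{n}$. Solving for the components in $\mf{n}_1$ and $\mf{n}_2$ in turn, we see that conjugation $N \times (h + \mf{v}') \to h + \mf{v}$ is an isomorphism. Hence $Y_1 \cong G \times_{L \cap Q} (h + \mf{v}') \cong G \times_L Y'$.

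\smallskip
Since $R(Y') = R(\mc{O}')$, this proves the first assertion. Induction in stages rewrites it as $R(\mc{O}) \cong \Ind_{GL(\alpha) \times G'_{e'}}^G(\triv)$, and Frobenius reciprocity gives \eqref{eq:remove}.
\end{proof}

\section{Fundamental Multiplicities}
The next lemma is the main point of the paper. It describes $(\wedge V)^{G_e}$ without reference to the action of $e$ on its small blocks.

\begin{lemma} \label{lem:key}
Let $V = B \oplus C$ be an $e$-stable orthogonal decomposition, and write $e = e_B + e_C$. Suppose that $e_C^2 = 0$, and that either $e_C \neq 0$ or $B = 0$. Then $\xi \in \wedge V$ is fixed by $G_e$ if and only if it is fixed by $Sp(B)_{e_B} \times Sp(C)$ and annihilated by $\Hom(C, \ker e_B^2)$.
\end{lemma}

\begin{proof}
By \eqref{eq:split},
$$\mf{g}_e = \mf{sp}(B)_{e_B} \oplus \Hom_e(C,B) \oplus \mf{sp}(C)_{e_C},$$
where $\Hom_e$ denotes the maps commuting with $e$. Such maps take values in $\ker e_B^2$. The `if' part now follows from Proposition \ref{prop:std}(b), applied to a decomposition refining $B \oplus C$.

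Conversely, let $\xi$ be fixed by $G_e$, and so by $Sp(B)_{e_B}$. Let $\mf{a} \supset \mf{g}_e$ be the annihilator of $\xi$ in $\mf{g}$. It is stable under every element of $G$ that fixes $\xi$.

By Proposition \ref{prop:std}(a), $C$ is an orthogonal sum of $e$-stable planes $C_i$. The map equal to $-1$ on $C_i$ and to $1$ on $C_i^{\perp}$ lies in $G_e$. Therefore
$$\xi \in (\wedge^0 C_i \oplus \wedge^2 C_i) \otimes \wedge (C_i^{\perp}),$$
and $\xi$ is fixed by $Sp(C_i)$. For $i \neq k$, the space $\Hom(C_i,C_k)$ is irreducible under $Sp(C_i) \times Sp(C_k)$. It contains a nonzero element of $\mf{g}_e$, since $\ad e$ acts nilpotently on it. So it lies in $\mf{a}$. Thus $\mf{a} \supset \mf{sp}(C)$, and $\xi$ is fixed by $Sp(C)$. If $B = 0$ we are done.

Otherwise, $\mf{a} \cap \Hom(C,B)$ is an $Sp(C)$-submodule of $C^* \otimes B$, so it equals $\Hom(C,K)$ for a subspace $K \subset B$. As $e_C \neq 0$, some $C_i$ has a basis $u, eu$. For $v \in \ker e_B^2$, the map $u \mapsto v$, $eu \mapsto ev$, extended by zero on the other planes, commutes with $e$ and so lies in $\mf{a}$. Hence $K \supset \ker e_B^2$.
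\end{proof}

\begin{corollary} \label{cor:average}
Let $\mc{O} = (c_1,c_2,c_3,\dots)$ with $c_2 > c_3$ or $c_3 = 0$, and put $f = (c_1+c_2)/2$. Then $p_{\mc{O}} = p_{(f,f,c_3,\dots)}$.
\end{corollary}

\begin{proof}
In Proposition \ref{prop:std}(a), let $C$ be the sum of the blocks of size at most $2$, and $B$ the sum of the others. If $c_2 > c_3$ then $e_C \neq 0$, and if $c_3 = 0$ then $B = 0$. By Lemma \ref{lem:key}, the space $(\wedge V)^{G_e}$ is unchanged when we replace $e_C$ by an element of $\mf{sp}(C)$ all of whose blocks have size $2$. The new orbit is $(f,f,c_3,\dots)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We prove $p_{\mc{O}} = p_{GL(D)}$ by induction on $n$, the case $n = 0$ being trivial.

If $\mc{O}$ has two equal nonzero columns $(\alpha,\alpha)$, let $\mc{O}'$ be obtained by deleting them. Then $p_{\mc{O}} = p_{GL(\alpha)}\,p_{\mc{O}'}$ by \eqref{eq:remove}.

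If the nonzero columns are distinct, put $\alpha = (c_1+c_2)/2$ and $\mc{O}' = (c_3,c_4,\dots)$. Corollary \ref{cor:average} followed by \eqref{eq:remove} again gives $p_{\mc{O}} = p_{GL(\alpha)}\,p_{\mc{O}'}$.

In both cases $GL(D) = GL(\alpha) \times GL(D')$, where $GL(D')$ is the group attached to $\mc{O}'$. This completes the induction, and the theorem follows from \eqref{eq:frob}.
\end{proof}

\begin{example}
For the orbit $(8,4,4,4,2,2,2)$ considered in \cite{W}, the reduction is
$$(8,4,4,4,2,2,2) \to (8,4,2,2,2) \to (8,4,2) \rightsquigarrow (6,6,2) \to (2) \rightsquigarrow (1,1) \to \emptyset,$$
where $\to$ deletes a pair and $\rightsquigarrow$ averages. So $GL(D) = GL(4) \times GL(2) \times GL(6) \times GL(1)$.
\end{example}

\section{Normality of Orbit Closures}
Identify $V$ with $V^*$ by the form. Evaluation at $e$ identifies the space $\Mor_G(\mc{O},\wedge V)$ of equivariant morphisms with $(\wedge V)^{G_e}$. We first determine which of these morphisms extend to $\overline{\mc{O}}$. The method is the one Kraft and Procesi \cite{KP1} used for Vust's theorem, which Luo and Xiao \cite{LX} carried over to symplectic and orthogonal groups.

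\begin{lemma} \label{lem:fft}
Evaluation at $e$ identifies $\Mor_G(\overline{\mc{O}},\wedge V)$ with the subalgebra of $\wedge V$ generated by the $2$-forms $\langle e^{2k}\,\cdot\,,\cdot\rangle$, $k \geq 0$. In particular, its elements are fixed by the centralizer $G_{e^2}$ of $e^2$ in $G$.
\end{lemma}

\begin{proof}
Since $G$ is reductive, an equivariant morphism $\overline{\mc{O}} \to \wedge^d V$ extends to an equivariant polynomial map $F$ on $\mf{g}$. The first fundamental theorem \cite[Chapter VI]{We} says that the $G$-invariant multilinear forms on $V$ are spanned by complete contractions with $\langle\,,\rangle$. Apply it after polarizing $F$ in $x \in \mf{g} \cong S^2V$. It shows that $F(x)(v_1,\dots,v_d)$ is a linear combination of products of traces $\operatorname{tr} x^a$ and pairings $\langle x^a v_i,v_l\rangle$, with each $v_i$ occurring once in each product.

The form $\langle x^a\,\cdot\,,\cdot\rangle$ is symmetric for odd $a$ and alternating for even $a$. So after alternation in the $v_i$ only wedge products of the forms with even $a$ remain, and $F(e)$ lies in the stated subalgebra. Conversely, each generator is the value at $e$ of the equivariant map $x \mapsto \langle x^{2k}\,\cdot\,,\cdot\rangle$.
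\end{proof}

\begin{proposition} \label{prop:det}
Suppose that $\mc{O}$ has odd parts $r > s$ with no part strictly between them. Put
$$M = e^sV \cap \ker e^{r-s}, \qquad d = \dim M = (r-s)c_r.$$
Then a nonzero vector of the line $\wedge^d M \subset \wedge^d V$ is fixed by $G_e$ but not by $G_{e^2}$.
\end{proposition}

\begin{proof}
For $0 \leq i \leq r-s$, let $M_i = e^sV \cap \ker e^i$. Every block has size at least $r$ or at most $s$. So $M_i$ is spanned by the last $i$ vectors of each of the $c_r$ blocks of the first kind, and $e^{i-1}$ induces a $G_e$-isomorphism $M_i/M_{i-1} \cong M_1$ for $i \geq 1$. Thus $G_e$ acts on $\wedge^d M$ by $\chi^{r-s}$, where $\chi$ is its determinant on $M_1$. Every character of $G_e$ has trivial square, by Proposition \ref{prop:std}(b), and $r-s$ is even. So the action is trivial.

Now take a Jordan basis adapted to Proposition \ref{prop:std}(a), and let $u$ and $w$ generate blocks of sizes $r$ and $s$. Define $\phi \in \operatorname{End}(V)$ by
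$$\phi(e^{a}u) = e^{a-1}w \qquad (a = 1, 3, \dots, r-2),$$
and $\phi = 0$ on the other basis vectors. Since $e^{r-1}w = 0$, the map $\phi$ commutes with $e^2$. As $e^2$ is self-adjoint, $\phi - \phi^*$ lies in the Lie algebra of $G_{e^2}$. The block of $u$ is orthogonal to the image of $\phi$, so $\phi^*$ vanishes on it. Hence $\phi - \phi^*$ sends $e^su \in M$ to $e^{s-1}w \notin M$. Therefore $G_{e^2}$ preserves neither $M$ nor the line $\wedge^d M$.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $\overline{\mc{O}}$ is normal, then $R(\overline{\mc{O}}) = R(\mc{O})$ and all multiplicities agree. If it is not, Theorem \ref{thm:KP} provides $r$ and $s$ as in Proposition \ref{prop:det}. Together with Lemma \ref{lem:fft}, that proposition gives
$$\dim \Mor_G(\overline{\mc{O}},\wedge^d V) < \dim \Mor_G(\mc{O},\wedge^d V).$$
The module $\wedge^d V \cong \wedge^{2n-d}V$ is a direct sum of modules $\mu_i$, so $[R(\overline{\mc{O}}):\mu_i] < [R(\mc{O}):\mu_i]$ for some $i$. Here $i > 0$, because $\mu_0$ occurs once in each ring.
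\end{proof}

\begin{example}
For $\mc{O} = [3,3,1,1]$ we have $M = eV$. For $\mc{O} = (8,6,6,4,4,2,2) = [7,7,5,5,3,3,1,1]$, the choice $r = 7$, $s = 5$ gives $M = e^5V$ and $d = 4$. This is the degree of the first discrepancy in the table at the end of \cite{W}.
\end{example}

We end with the symplectic case of the formula conjectured in \cite{W} for the closure. The multiplicities on its left side were computed by other means in \cite{BW}.

\begin{corollary}
Let $\mc{O}^{\sharp} = (f_1,f_1,f_2,f_2,\dots)$, where $f_k = (c_{2k-1}+c_{2k})/2$. Then $[R(\overline{\mc{O}}):\mu_i] = [R(\mc{O}^{\sharp}):\mu_i]$ for all $i$.
\end{corollary}

\begin{proof}
Take $e_{\sharp} \in \mc{O}^{\sharp}$. Since $\dim \ker e^{2k} = \dim \ker e_{\sharp}^{2k}$ for all $k$, we have $e_{\sharp}^2 = ge^2g^{-1}$ for some $g \in GL(V)$. Taking adjoints shows that $g^*g$ commutes with $e^2$. If $z$ is a square root of $g^*g$ which is a polynomial in $g^*g$, then $gz^{-1}$ lies in $G$ and conjugates $e^2$ to $e_{\sharp}^2$. By Lemma \ref{lem:fft}, the closures of $\mc{O}$ and $\mc{O}^{\sharp}$ have the same fundamental multiplicities. Finally, all parts of $\mc{O}^{\sharp}$ are even, so its closure is normal by Theorem \ref{thm:KP}.
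\end{proof}

\end{document}
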